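\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}\def\PP{\mathbb P}
\def\Fut{\mathfrak F}\def\cP{\mathscr P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{K-stability of surfaces with circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which polarizations of a smooth projective surface with a
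$\CC^*$-action contain a K\"ahler metric of constant scalar curvature. The
criterion is the positivity of finitely many explicit functions of finitely
many real variables. It extends Donaldson's theorem on toric surfaces to
complexity one. We deduce the Donaldson-Tian-Yau conjecture, in its original
form, for all such surfaces which are irrational or satisfy
$c_1(X)\cdot L\leq 0$.
\end{abstract}
\maketitle

\section{Introduction}

Calabi asked which K\"ahler classes contain an extremal metric, and in
particular a K\"ahler metric of constant scalar curvature (\emph{CSCK}). For a
polarized manifold $(X,L)$, the Donaldson-Tian-Yau conjecture predicts that
$c_1(L)$ contains a CSCK metric exactly when $(X,L)$ is K-polystable.

A uniform version of this statement is now a theorem of Trusiani \cite{Tru},
building on work of Chen-Cheng \cite{CC}, Li \cite{Li} and Boucksom-Jonsson
\cite{BJ}; see also \cite{DZ}. The original version has a counterexample in
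dimension five, due to Liu \cite{Liu}. Uniform stability is a condition on all
test configurations at once, so these results do not tell us whether a given
manifold has a CSCK metric. Tian and Zhang \cite{TZ} stress the need for
criteria that can be computed.

Such a criterion, valid for every polarization, is known for toric surfaces
\cite{Don02,Don09} and for geometrically ruled surfaces \cite{AT,ACGT}. For
blowups of ruled surfaces encoded by parabolic structures, Rollin \cite{Rol}
proved the conjecture near one boundary ray of the K\"ahler cone, and raised
the problem of general ruled surfaces. We treat here all surfaces with a
$\CC^*$-action, whatever their singular fibers, in all polarizations. The terms
used in our main result are explained in \S\ref{sec:data} and \S\ref{sec:def}.

\begin{theointro}\label{theo:A}
Let $(X,L)$ be a smooth polarized surface with an effective action of
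$\TT=\CC^*$, and assume that $X$ is not toric. Consider the following
properties:
\begin{enumerate}
\item $c_1(L)$ contains a CSCK metric,
\item $(X,L)$ is K-polystable,
\item the Futaki invariant vanishes and $(X,L)$ is numerically stable.
\end{enumerate}
Then $(1)$ and $(3)$ are equivalent. If $X$ is not rational, or if
$c_1(X)\cdot L\leq 0$, all three properties are equivalent.
\end{theointro}

By Matsushima's theorem, a CSCK surface for which $\Aut(X,L)/\CC^*$ is infinite
has a $\CC^*$-action. So Theorem~\ref{theo:A}, with Donaldson's theorem in the
toric case, decides the existence of CSCK metrics on \emph{every} polarized
surface with an infinite group of automorphisms. The criterion also applies to
extremal metrics. Their scalar curvature is an affine function $A$ of the moment
map, and $A$ is known in advance.

\begin{theointro}\label{theo:B}
Let $(X,L)$ be as in Theorem~\ref{theo:A}. Assume that $A>0$ everywhere or that
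$A\leq 0$ everywhere. Then $c_1(L)$ contains an extremal metric if and only if
$(X,L)$ is numerically stable.
\end{theointro}

\subsection{Surfaces with a $\CC^*$-action}\label{sec:data}
We recall the standard description of $(X,L)$, cf.\ \cite{AH,IS11}. The
invariant rational functions on $X$ form the function field of a smooth curve
$\Sigma$, whose genus $g$ vanishes if and only if $X$ is rational. Linearize $L$
so that the moment interval is $I=[0,T]$. Fix a rational function $z$ of weight
one and an invariant rational section of $L$. Then
\[
H^0(X,L^k)=\bigoplus_{0\leq j\leq kT}R_{k,j}\,z^j,\qquad
R_{k,j}=\{\phi\in\CC(\Sigma):\ \ord_p\phi\geq k\,c_p(j/k)\ \ \forall p\in\Sigma\}.
\]
The functions $c_p:I\to\RR$ are convex and piecewise linear (\emph{PL}) with
rational coefficients, and almost all of them vanish. The affine pieces of $c_p$
correspond to the invariant curves lying over $p$. The denominator $w_p(t)$ of
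$c_p'(t)$ is the multiplicity of the corresponding curve in its fiber. We put
\[
v=-\sum_pc_p,\qquad d_p=c_p+v,\qquad
\chi=2-2g-\sum_p\Big(1-\frac1{w_p}\Big),\qquad V=\int_Iv\,dt .
\]
Thus $v(t)$ and $\chi(t)$ are the area and the orbifold Euler characteristic of
the symplectic quotient at level $t$. The functions $v$ and $d_p$ are concave,
and $v>0$ on $(0,T)$.

An end of $I$ where $v>0$ corresponds to a fixed curve. An end where $v=0$
corresponds to an isolated fixed point. In that case $g=0$, and near this end
$\chi=1/m_1+1/m_2>0$, where $m_1,m_2$ are the absolute values of the weights at
the fixed point.

Let $A$ be the unique affine function on $I$ such that the linear form
\[
\Fut_0(\varphi)=v(0)\varphi(0)+v(T)\varphi(T)+\int_I(\chi-Av)\varphi\,dt
\]
vanishes on affine functions. The Futaki invariant of $\TT$ vanishes if and only
if $A$ is constant, and then $A=\bar s:=c_1(X)\cdot L/V$. Define
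\begin{equation}\label{eq:F}
F(c)=\Fut_0\big((c-t)_+\big)=v(0)c+\int_0^c(c-t)(\chi-Av)\,dt .
\end{equation}
This is a $C^1$ piecewise polynomial function with $F(0)=F(T)=0$, $F'(0)=v(0)$
and $F'(T)=-v(T)$. For a PL function $\varphi$ we have
$\Fut_0(\varphi)=\int F\varphi''$, where $\varphi''$ is a sum of Dirac masses.

\subsection{Numerical stability}\label{sec:def}
Let $p\in\Sigma$ and let $\psi\leq d_p$ be a concave PL function on $I$. With
$\ell=(\psi-c_p)_+$, so that $0\leq\ell\leq v$, put
\begin{equation}\label{eq:Fp}
\Fut_p(\psi)=-\int_IF\psi''+\int_I\Big(\frac{\ell}{w_p}-\frac{A\ell^2}{2}\Big)dt
+\frac{\ell(0)^2+\ell(T)^2}{2}.
\end{equation}
Let $n$ be the total number of break points of the functions $c_p$. We denote by
$\cP_p$ the set of concave PL functions $\psi\leq d_p$, with real coefficients,
which have at most $2n+3$ affine pieces.

\begin{dfn}\label{dfn:stable}
We say that $(X,L)$ is \emph{numerically stable} if
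\begin{itemize}
\item[(S1)] $F>0$ on $(0,T)$, and
\item[(S2)] $\Fut_p(\psi)>0$ for all $p\in\Sigma$ and all $\psi\in\cP_p$ with
$\ell\not\equiv0$.
\end{itemize}
\end{dfn}

\begin{rmk}
All the points with $c_p=0$ give the same condition. So numerical stability is a
finite system of semialgebraic inequalities with rational coefficients, and it
can be decided by an algorithm. If $A\leq0$, then (S2) follows from (S1). If
$A>0$ and $g\geq1$, then (S1) is automatic and only affine $\psi$ need to be
tested (Lemma~\ref{lemma:chord}).
\end{rmk}

\subsection{Comments and proof of the theorems}
For a geometrically ruled surface, $F$ is the extremal polynomial of
\cite{ACGT}. The vanishing of the Futaki invariant is the condition computed by
LeBrun-Singer \cite{LS} for semi-free actions and by Rollin \cite{Rol} for
parabolic blowups. Ilten and S\"u\ss\ \cite{IS17} described equivariant test
configurations in complexity one, and introduced the polygons $\Delta_p$ used
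below. They treat the anticanonical polarization, where linear functions on
these polygons suffice. The idea of replacing a convex function by the envelope
of its boundary values is Donaldson's \cite[\S5]{Don02}.

The new difficulty is that a degeneration may involve many fibers at once. The
fibers compete for the area of the quotient curve, so the test functions no
longer form a convex cone. We separate the fibers in Proposition~\ref{prop:many}.
On a single fiber the test functions obey a monotonicity constraint, and simple
creases are replaced by the family $\cP_p$ (Proposition~\ref{prop:one}).

Three cases remain outside our results. We say nothing about surfaces with
finite automorphism group, nor about extremal metrics whose scalar curvature
changes sign. If $X$ is rational and $c_1(X)\cdot L>0$, the criterion $(3)$
holds, but we do not know whether it suffices to test rational $\psi$. For this
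reason we do not claim $(2)\Rightarrow(1)$ in that case.

\begin{proof}[Proof of Theorems~\ref{theo:A} and~\ref{theo:B}]
An extremal metric forces numerical stability by Corollary~\ref{cor:nec}.
Conversely, numerical stability gives the uniform estimate of
Proposition~\ref{prop:many}. By Proposition~\ref{prop:formula} and
Theorem~\ref{theo:tru}, this estimate gives an extremal metric. This proves
Theorem~\ref{theo:B}.

The equivalence $(1)\Leftrightarrow(3)$ is the case where $A$ is constant. The
implication $(1)\Rightarrow(2)$ is a theorem of Berman-Darvas-Lu \cite{BDL}.
Finally $(2)\Rightarrow(3)$ is Proposition~\ref{prop:rat}.
\end{proof}

\section{Test configurations and convex functions}

\subsection{The uniform criterion}
Test configurations are normal and ample. The pair $(X,L)$ is
\emph{K-polystable} if the Donaldson-Futaki invariant $\DF$ is nonnegative on
all of them, and vanishes only on products. The non-Archimedean Mabuchi and $J$
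functionals are homogeneous under base change, and the former equals $\DF$ when
the central fiber is reduced \cite{BHJ}. Uniform stability can therefore be
tested on configurations with reduced central fiber, and we restrict to those.

A $\TT$-equivariant test configuration gives a filtration $W^\lambda$ of each
$R_{k,j}$, for $k$ sufficiently divisible. Its jumping numbers are called
weights. Let $\mathrm w(k,j)$ be their sum, and write
\[
\sum_j\dim R_{k,j}=a_0k^2+a_1k+O(1),\qquad
\sum_j\mathrm w(k,j)=b_0k^3+b_1k^2+O(k).
\]
Then $\DF=2(a_1b_0-a_0b_1)/a_0^2$. The relative invariant is
\[
\DF^{\rm rel}=\DF+\lim_{k\to\infty}\frac1{a_0k^3}\sum_j\big(A(j/k)-\bar s\big)\,\mathrm w(k,j).
\]
Proposition~\ref{prop:formula} shows that it vanishes on the products induced by
$\TT$, so $A$ is indeed the extremal affine function.

The invariant $J$ is the limit of $1/k$ times the difference between the largest
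weight and the mean weight. Its infimum over the twists, which add $bj$ to the
weights of $R_{k,j}$ for some $b\in\RR$, is denoted $J_\TT$.

Since $X$ is not toric, $\TT$ is a maximal torus of $\Aut(X,L)/\CC^*$. Our only
analytic input is the following result, which rests on \cite{CC,Li}.

\begin{theo}[{\cite[Theorem C]{Tru}}, with trivial weights]\label{theo:tru}
The class $c_1(L)$ contains an extremal metric if and only if there is
$\delta>0$ such that $\DF^{\rm rel}\geq\delta J_\TT$ for all $\TT$-equivariant
test configurations.
\end{theo}

\subsection{Convex functions on a book}
The \emph{page} at $p\in\Sigma$ is the convex region
\[
\Pi_p=\{(t,y):\ t\in I,\ y\geq c_p(t)\}.
\]
Its boundary carries the lattice measure $d\sigma$, equal to $dt/w_p$ on the
graph of $c_p$ and to $dy$ on the two vertical sides.

\begin{dfn}
A \emph{test function} $f=(f_0,(h_p))$ consists of a convex PL function $f_0$ on
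$I$ and PL functions $h_p\geq0$ on $\Pi_p$, almost all zero, such that:
\begin{itemize}
\item $f_p:=f_0+h_p$ is convex on $\Pi_p$, and $h_p$ vanishes for large $y$;
\item the lengths $\ell_p(t)$ of the intervals $\{y:h_p(t,y)>0\}$ satisfy
$\sum_p\ell_p\leq v$.
\end{itemize}
\end{dfn}

Each $h_p$ is then nonincreasing in $y$. We write $\beta_p(t)=h_p(t,c_p(t))$ for
its maximum on a vertical line. A convex function of $t$ is regarded as a test
function with all $h_p=0$. We put
\begin{align*}
\Fut(f)&=\Fut_0(f_0)+\sum_p\Big(\int_{\partial\Pi_p}h_p\,d\sigma-\int_{\Pi_p}Ah_p\Big),\\
m(f)&=\int_If_0v\,dt+\sum_p\int_{\Pi_p}h_p,\qquad
\|f\|=\inf_{b\in\RR}\Big(m(f+bt)-V\min_I(f_0+bt)\Big).
\end{align*}
The functionals $\Fut$ and $m$ are linear in $(f_0,(h_p))$. The functional
$\|\cdot\|$ is positively homogeneous and subadditive, and
$\|f\|\geq\sum_p\int h_p$. It vanishes only if $f$ is an affine function of $t$.

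\subsection{Computation of the Futaki invariant}

\begin{prop}\label{prop:formula}
To each $\TT$-equivariant test configuration corresponds a test function $f$
such that $V\DF^{\rm rel}=\Fut(f)$ and $VJ_\TT=\|f\|$.
\end{prop}

\begin{proof}
By \cite[\S5]{BHJ}, the filtration is defined by finitely many valuations,
attached to the components of the central fiber. They are $\TT$-invariant, so
each has the form $\phi z^j\mapsto a\ord_p\phi+bj$ with $a\geq0$. Hence the
weight of $\phi\in R_{k,j}$ is
\[
\min_i\,\big(\alpha_i\ord_{p_i}\phi+\alpha_i'j+\alpha_i''k\big)
\]
for some points $p_i$ and rational constants with $\alpha_i\geq0$. With the
convention $\min\emptyset=+\infty$, define
\begin{gather*}
\Gamma_0(t)=\min_{\alpha_i=0}(\alpha_i't+\alpha_i''),\qquad
\Gamma_p(t,y)=\min_{\alpha_i>0,\ p_i=p}(\alpha_iy+\alpha_i't+\alpha_i''),\\
y_p(t,\lambda)=\min\{y\geq c_p(t):\Gamma_p(t,y)\geq\lambda\},\\
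G(t)=\max\Big\{\lambda\leq\Gamma_0(t):\sum_py_p(t,\lambda)\leq0\Big\}.
\end{gather*}
The functions $y_p$ are convex and PL, so $G$ is finite, concave and PL. Put
$f_0=-G$ and $h_p=(G-\Gamma_p)_+$. Then $f_p=\max(-G,-\Gamma_p)$ is convex. Also
$\ell_p(t)=y_p(t,G(t))-c_p(t)$, so $\sum\ell_p\leq v$. Thus $f$ is a test
function, with rational coefficients.

Let $t=j/k$. We have $W^\lambda R_{k,j}=0$ for $\lambda>kG(t)$. For
$\lambda\leq kG(t)$,
\[
W^\lambda R_{k,j}=H^0(\Sigma,D_\lambda),\qquad
D_\lambda=-\sum_p\lceil k\,y_p(t,\lambda/k)\rceil\,p .
\]
Consequently
\begin{equation}\label{eq:w}
\mathrm w(k,j)=kG(t)\dim R_{k,j}-\int_{-\infty}^{kG(t)}\big(h^0(D_{-\infty})-h^0(D_\lambda)\big)\,d\lambda .
\end{equation}
Once $y_p(t,\cdot)$ exceeds $c_p(t)$, it grows with slope at least
$1/\max\alpha_i$. It follows that
\[
\deg D_\lambda\geq\min\big(kv(t),\,\epsilon(kG(t)-\lambda)\big)-C,
\]
with $\epsilon,C>0$ independent of $k,j,\lambda$.

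By Riemann-Roch, $h^0(D_\lambda)-\deg D_\lambda$ is therefore bounded. Except
for $O(1)$ values of $j$, it equals $1-g$ outside a set of $\lambda$ of measure
$O(1)$. So we may replace $h^0$ by $\deg$ in the integral in \eqref{eq:w}. The
error is $O(1)$, or $O(k)$ for the exceptional $j$.

Now $\deg D_{-\infty}-\deg D_\lambda$ is the number of pairs $(p,y)$, with $y$
an integer, such that $y\geq kc_p(t)$ and $k\Gamma_p(t,y/k)<\lambda$. Up to the
same errors, we get
\begin{equation}\label{eq:w2}
\mathrm w(k,j)=kG(t)\dim R_{k,j}-k\sum_p\ \sum_{y\in\ZZ,\ y\geq kc_p(t)}h_p(t,y/k).
\end{equation}

It remains to sum over $j$. On an affine piece of $c_p$, the rounding error
$\lceil kc_p(j/k)\rceil-kc_p(j/k)$ is periodic in $j$, with mean
$\frac12(1-1/w_p)$. So for a rational PL function $\varphi$,
\[
\sum_j\varphi(j/k)\dim R_{k,j}=k^2\!\int_I\varphi v+\frac k2\Big(v(0)\varphi(0)+v(T)\varphi(T)+\int_I\chi\varphi\Big)+O(1).
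\]
The sum of $h_p$ over $\Pi_p\cap k^{-1}\ZZ^2$ is
$k^2\int h_p+\frac k2\int_{\partial\Pi_p}h_p\,d\sigma+O(1)$, by the
Euler-Maclaurin formula on each polygon where $h_p$ is affine. We obtain
$a_0=V$, $2a_1=\bar sV$, $b_0=-m(f)$ and
\[
-2b_1=v(0)f_0(0)+v(T)f_0(T)+\int_I\chi f_0+\sum_p\int_{\partial\Pi_p}h_p\,d\sigma .
\]
Thus $V\DF=\bar sb_0-2b_1$ is given by the formula for $\Fut(f)$, with $\bar s$
in place of $A$. By \eqref{eq:w2}, the relative correction replaces $\bar s$ by
$A$. Finally, the largest weight is asymptotic to $k\max G$, and a twist adds an
affine function to $f_0$. This gives the formula for $J_\TT$.
\end{proof}

\subsection{Elementary degenerations}
Let $\psi\leq d_p$ be concave and PL. The \emph{elementary} test function
$f^{p,\psi}$ is given by $f_0=-\psi$, $h_p=(\psi-y)_+$ and $h_q=0$ for
$q\neq p$. Integrating in $y$ gives
\[
\Fut(f^{p,\psi})=\Fut_p(\psi).
\]
Functions of $t$ alone occur, up to a constant, as the case $\psi<c_p$.

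\begin{lemma}\label{lemma:elem}
Suppose that $\psi$ has rational coefficients and $\psi<d_p$. Then a positive
multiple of $f^{p,\psi}$ corresponds to a test configuration. It is not a
product if $\psi<c_p$ and $\psi$ is not affine. It is not a product either if
$\psi$ is affine and $\ell\not\equiv0$.
\end{lemma}

\begin{proof}
Give $\phi\in R_{k,j}$ the weight $r\min(\ord_p\phi,\,k\psi(j/k))$, where the
integer $r$ clears the denominators of $\psi$. This filtration is defined by
finitely many integer valued valuations.

Its Rees algebra is the sum of the spaces
$H^0(\Sigma,\lfloor D(k,j,\lambda)\rfloor)$, over the lattice points of a
rational polyhedral cone, where $D$ is a piecewise linear family of
$\QQ$-divisors. For $k>0$ these divisors have nonnegative degree. As
$\psi<d_p$, the degree can vanish only where $v=0$, and then $g=0$. For $k=0$
the divisor is zero. So all of them are semiample, and the algebra is finitely
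generated \cite{AH}.

We get a normal test configuration. Its central fiber is reduced, since the
weight of $s^N$ is $N$ times that of $s$. The proof of
Proposition~\ref{prop:formula} assigns to it the function $rf^{p,\psi}$.

In the two cases of the statement, there are homogeneous sections $s,s'$ whose
weights are attained by two different valuations, and by these only. The weight
of $ss'$ then exceeds the sum of the weights. So the central fiber is not
integral, and the configuration is not a product.
\end{proof}

Any concave PL function $\psi\leq d_p$ is a uniform limit of functions as in
Lemma~\ref{lemma:elem}. Both $\Fut(f^{p,\psi})$ and $\|f^{p,\psi}\|$ are
continuous under such limits. With Theorem~\ref{theo:tru}, this gives the
following.

\begin{cor}\label{cor:nec}
If $c_1(L)$ contains an extremal metric, then $(X,L)$ is numerically stable. If
$(X,L)$ is K-polystable, then $A$ is constant, $F\geq0$, and
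$\Fut_p(\psi)\geq0$ for all $p$ and all concave PL functions $\psi\leq d_p$.
\end{cor}

\section{From numerical to uniform stability}

Throughout this section $(X,L)$ is numerically stable. Constants depend only on
$(X,L)$.

\subsection{Two estimates for the norm}
We collect the positive terms of $\Fut$ in
\[
P(f)=\int_IFf_0''+\sum_p\int_{\partial\Pi_p}h_p\,d\sigma,
\qquad\text{so that}\qquad \Fut(f)=P(f)-\sum_p\int_{\Pi_p}Ah_p .
\]

\begin{lemma}\label{lemma:P}
There is $C>0$ such that $\|f\|\leq CP(f)$ for all test functions.
\end{lemma}

\begin{proof}
Near $t=0$, either $F'(0)=v(0)>0$, or $F(c)\sim\chi(0^+)c^2/2$ with
$\chi(0^+)>0$. The same holds near $t=T$. By (S1), it follows that
$c^2(T-c)^2\leq CF(c)$ on $I$. Since $(c-t)_+$ and $(t-c)_+$ differ by an affine
function,
\[
\|(c-t)_+\|\leq\min\Big(\int_I(c-t)_+v,\ \int_I(t-c)_+v\Big)\leq C'F(c).
\]
Subadditivity gives $\|f_0\|\leq C'\int Ff_0''$. Moreover
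$\|f\|\leq\|f_0\|+\sum_p\int h_p$, and
\[
\int_{\Pi_p}h_p\leq(\max v)\int_I\beta_p\,dt\leq(\max v)(\max w_p)\int_{\partial\Pi_p}h_p\,d\sigma.\qedhere
\]
\end{proof}

We write $f\leq\bar f$ if $f_0\leq\bar f_0$ and $f_p\leq\bar f_p$ for all $p$.

\begin{lemma}\label{lemma:comp}
If $f\leq\bar f$, then $\|f\|\leq3\|\bar f\|+24\,(m(\bar f)-m(f))$.
\end{lemma}

\begin{proof}
For $s\geq f_0(t)$, let $Y_p(t,s)$ be the least $y\geq c_p(t)$ such that
$f_p(t,y)\leq s$. This is a convex function of $(t,s)$, and
$\sum_pY_p\leq\sum_p\ell_p-v\leq0$. Put
\[
V_f(s)=-\int_{\{f_0\leq s\}}\sum_pY_p(t,s)\,dt .
\]
This is the area of the slice at height $s$ of the convex set
\[
\Big\{(t,y,s):\ f_0(t)\leq s,\ \ 0\leq y\leq-\sum_pY_p(t,s)\Big\}.
\]
By the Brunn-Minkowski inequality, $\sqrt{V_f}$ is concave on
$[\min f_0,\infty)$. The function $V_f$ increases from $0$ to $V$, and Fubini's
theorem gives $m(f)=\int s\,dV_f(s)$. Since $V_{\bar f}\leq V_f$,
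\[
m(\bar f)-m(f)=\int_\RR(V_f-V_{\bar f})\,ds\geq0 .
\]

Add the same affine function to $f$ and $\bar f$, so that $\min\bar f_0=0$. Put
$a=-\min f_0\geq0$ and $s_1=2m(\bar f)/V$. Then
\[
\|f\|\leq m(f)+Va\leq m(\bar f)+Va .
\]
If $a\leq s_1$, the right hand side is at most $3m(\bar f)$.

Suppose that $a>s_1$. By Markov's inequality,
$V_f(s_1)\geq V_{\bar f}(s_1)\geq V/2$. Concavity then gives
$V_f(s)\geq\frac V2\big(\frac{s+a}{2a}\big)^2$ on $[-a,0]$. As $V_{\bar f}=0$
for $s<0$, we get $m(\bar f)-m(f)\geq Va/24$. In both cases we conclude by
taking the infimum over the slope of the affine function.
\end{proof}

\subsection{Uniformity along the elementary degenerations}

\begin{lemma}\label{lemma:compact}
Suppose that $A>0$. There is $\delta>0$ such that
$\Fut_p(\psi)\geq\delta\|f^{p,\psi}\|$ for all $p$ and all $\psi\in\cP_p$.
\end{lemma}

\begin{proof}
There are only finitely many distinct conditions, so we fix $p$. Write
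$\Fut_p=P-Q$, where $Q(\psi)=\frac12\int A\ell^2$ and $P(\psi)=P(f^{p,\psi})$ is
the sum of the other terms in \eqref{eq:Fp}. By Lemma~\ref{lemma:P}, it suffices
to show that $\sup Q/P<1$ over the $\psi\in\cP_p$ with $\ell\not\equiv0$.

Each of these ratios is less than $1$ by (S2). Suppose that
$Q(\psi_i)/P(\psi_i)\to1$, and put $\ell_i=(\psi_i-c_p)_+$. Since
$\ell_i\leq v$, both $Q(\psi_i)$ and $P(\psi_i)$ are bounded. Since
$Q\leq C(\max\ell)P$, there is $\epsilon>0$ with $\max\ell_i\geq\epsilon$.

\emph{Step 1: $P(\psi_i)$ stays away from $0$.} Suppose that $P(\psi_i)\to0$
along a subsequence. Put $t_-=0$ if $v(0)>0$. Otherwise choose $t_->0$ such that
$v<\epsilon/2$ on $[0,t_-]$. Choose $t_+$ in the same way at the other end.

On $[t_-,t_+]$ the function $F$ dominates a positive multiple of
$(t-t_-)(t_+-t)$. As $\int F|\psi_i''|\to0$, the difference between $\psi_i$ and
its chord $\lambda_i$ on this interval tends uniformly to $0$. Moreover
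\[
\max_{[t_-,t_+]}\ell_i\geq\epsilon,\qquad
\limsup\ell_i(t_\pm)\leq\epsilon/2,\qquad\int_I\ell_i\to0 .
\]
If the slopes of $\lambda_i$ are unbounded, then $\lambda_i-c_p$ is monotone
along a subsequence, and the first two properties are incompatible. If they are
bounded, the functions $\lambda_i-c_p$ are uniformly Lipschitz, and the first
and third are incompatible.

\emph{Step 2: a limit.} By Step 1, $Q(\psi_i)$ stays away from $0$. So
$\ell_i(t_i)>0$ for some $t_i$ in a fixed compact subset of $(0,T)$, and
$\psi_i(t_i)$ is bounded. We have $\psi_i\leq d_p$, and the masses of
$\psi_i''$ are bounded on compact subsets of $(0,T)$. Hence the $\psi_i$ are
uniformly Lipschitz on such subsets.

A subsequence converges locally uniformly on $(0,T)$. The limit has at most
$2n+3$ pieces, so it extends to some $\psi\in\cP_p$. By dominated convergence,
$Q(\psi_i)\to Q(\psi)>0$.

\emph{Step 3: $P(\psi)\leq\liminf P(\psi_i)$.} The term $\int\ell_i/w_p$
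converges, and $\int F|\psi_i''|$ is lower semicontinuous on open subintervals.
Only the values at the ends need attention, and only where $v>0$.

Suppose that $v(0)>0$, and let $\kappa\in(0,1)$. Choose $a>0$ such that $\psi$
is affine on $[0,2a]$ and $F(t)\geq(1-\kappa)v(0)t$ on $[0,a]$. Put
$e_i=(\psi(0)-\psi_i(0))_+$. Then
\[
\int_{(0,a]}t\,|\psi_i''|=\psi_i(a)-a\psi_i'(a^+)-\psi_i(0)=\psi(0)-\psi_i(0)+o(1).
\]
Hence $\int_{(0,a]}F|\psi_i''|\geq(1-\kappa)v(0)e_i-o(1)$. On the other hand,
\[
\tfrac12\ell(0)^2-\tfrac12\ell_i(0)^2\leq v(0)\min(e_i,v(0)).
\]
So the contribution of $[0,a]$ to $P$ drops by at most $\kappa v(0)^2$ in the
limit. The other end is similar, and we let $\kappa\to0$.

We have obtained $P(\psi)\leq Q(\psi)$ with $\ell\not\equiv0$. This contradicts
(S2).
\end{proof}

\subsection{Degenerations along one fiber}

\begin{prop}\label{prop:one}
Suppose that $A>0$. There is $\delta>0$ such that $\Fut(f)\geq\delta\|f\|$ for
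all test functions with at most one nonzero $h_p$.
\end{prop}

\begin{proof}
Consider the convex polygon
\[
\Delta_p=\{(t,y):\ t\in I,\ c_p(t)\leq y\leq d_p(t)\}.
\]
Since $\ell_p\leq v$, the function $f$ is determined by $u=f_p|_{\Delta_p}$,
which is convex and nonincreasing in $y$. Conversely, a PL function $u$ with
these two properties defines a test function, by
$f_0(t)=u(t,d_p(t))$ and $f_p(t,y)=u(t,\min(y,d_p(t)))$. These are convex
because $d_p$ is concave. We identify $f$ with $u$. Then $m(u)=\int_{\Delta_p}u$,
and $\Fut(u)+\int_{\Delta_p}Au$ depends only on the boundary values of $u$. The
elementary functions are $u=-\min(y,\psi(t))$.

\emph{Step 1: the envelope.} Let $\bar u\geq u$ be the largest convex function
equal to $u$ on $\partial\Delta_p$. It is PL. On each vertical segment it is
convex and attains its minimum at the top, so it is nonincreasing in $y$. We
have
\begin{equation}\label{eq:env}
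\Fut(u)-\Fut(\bar u)=\int_{\Delta_p}A(\bar u-u)\geq(\min A)\big(m(\bar u)-m(u)\big).
\end{equation}

The maximal polygons on which $\bar u$ is affine, called cells, have all their
vertices on $\partial\Delta_p$. So the cells are separated by chords of
$\Delta_p$ which do not cross, and their adjacency graph is a tree. On a cell
$C$, write $\partial_y\bar u=-\eta_C$ with $\eta_C\geq0$. The number $\eta_C$
does not change across a vertical chord. By convexity, it decreases strictly
when any other chord is crossed upwards.

\emph{Step 2: decomposition by the slope.} Fix $\eta>0$. Let $B$ be the union of
the cells in one connected component of the subgraph $\{C:\eta_C>\eta\}$. The
chords $e$ bounding $B$ are not vertical, and $B$ lies below each of them. Say
that $e$ lies on the graph of the affine function $\psi_e$.

The caps $\Delta_p\cap\{y>\psi_e(t)\}$ are pairwise disjoint, and their union is
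the complement of $B$. Each cap contains a vertex of the graph of $d_p$, namely
one where $y-\psi_e$ is maximal. This graph has at most $n+2$ vertices and $n+1$
edges. Therefore
\[
\psi_B=\min\big(d_p,\ \min_e\psi_e\big)
\]
belongs to $\cP_p$. The elementary function $u_B=-\min(y,\psi_B)$ equals $-y$ on
$B$, and equals $-\psi_e(t)$ on the cap of $e$. In particular
$\partial_yu_B=-\mathbf 1_B$.

Summing over the components $B$ at each level $\eta$, put
\[
\varphi=\bar u-\int_0^\infty\sum_Bu_B\,d\eta .
\]
The integral is a finite positive combination. We have $\partial_y\varphi=0$, so
$\varphi$ is a PL function of $t$. Every vertical segment contains interior
points near which all the $u_B$ are affine. Since $\bar u$ is convex, it follows
that $\varphi$ is convex.

\emph{Step 3: conclusion.} Lemma~\ref{lemma:P} applies to $\varphi$, for which
$\Fut=P$. Lemma~\ref{lemma:compact} applies to each $u_B$. By linearity and
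subadditivity, $\Fut(\bar u)\geq\delta'\|\bar u\|$ with a uniform $\delta'>0$.
Together with \eqref{eq:env} and Lemma~\ref{lemma:comp}, this gives the result
with $\delta=\min(\delta'/3,\ \min A/24)$.
\end{proof}

\subsection{Separation of the fibers}

\begin{prop}\label{prop:many}
Suppose that $A>0$ on $I$, or that $A\leq0$ on $I$. There is $\delta>0$ such
that $\Fut(f)\geq\delta\|f\|$ for all test functions.
\end{prop}

\begin{proof}
If $A\leq0$, then $\Fut\geq P$ and we apply Lemma~\ref{lemma:P}. Assume that
$A>0$.

\emph{Step 1: raising $f_0$.} Let $\beta^{(2)}(t)$ be the second largest of the
numbers $\beta_p(t)$, counted with repetitions. Let $\bar f_0$ be the largest
convex function such that $\bar f_0\leq f_0+\beta^{(2)}$ on $I$ and
$\bar f_0\leq f_0$ at the two ends. It is PL. The difference $e=\bar f_0-f_0$
satisfies
\[
0\leq e\leq\beta^{(2)},\qquad e(0)=e(T)=0,
\]
and $e=\beta^{(2)}$ at each break point of $\bar f_0$.

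Put $\bar h_p=(h_p-e)_+$, so that $\bar f_p=\max(f_p,\bar f_0)$. This defines a
test function $\bar f\geq f$. Since $\sum\ell_p\leq v$, the function
\[
\rho(t)=v(t)e(t)-\sum_p\int\min\big(h_p(t,y),e(t)\big)\,dy
\]
is nonnegative. We have $m(\bar f)-m(f)=\int_I\rho$, and
\[
\Fut(f)-\Fut(\bar f)=\int_IA\rho\,dt+\int_I\Big(\sum_p\frac{\min(\beta_p,e)}{w_p}-\chi e\Big)dt .
\]
Where $e>0$, there are two points $p\neq q$ with $\beta_p,\beta_q\geq e$. The
definition of $\chi$ gives $\chi\leq1/w_p+1/w_q$. So the last integrand is
nonnegative, and
\begin{equation}\label{eq:raise}
\Fut(f)-\Fut(\bar f)\geq(\min A)\big(m(\bar f)-m(f)\big).
\end{equation}

\emph{Step 2: splitting $\bar f$.} Consider the open sets
$U_p=\{t:\beta_p(t)>e(t)\}$. Over the complement of $U_p$, the function
$\bar h_p$ vanishes. At a break point of $\bar f_0$ we have $e=\beta^{(2)}$, so
such a point lies in at most one $U_p$. We can thus write
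\[
\bar f_0=\varphi+\sum_p\varphi_p,
\]
with convex PL summands, where $\varphi_p''$ is the restriction of $\bar f_0''$
to $U_p$.

We claim that $\varphi_p+\bar h_p$ is convex on $\Pi_p$. This is a local
question. Near $t_0\in U_p$, the function differs from $\bar f_p$ by an affine
function. Near $t_0\notin U_p$, the function $\varphi_p$ is affine. There
$\bar h_p=\bar f_p-\bar f_0$ is convex on each side of the line $t=t_0$. It is
also nonnegative and vanishes on this line, so it is convex across the line.
This proves the claim.

Therefore $\bar f$ is the sum of $\varphi$ and of the test functions
$(\varphi_p,\bar h_p)$, each of which involves a single page.
Proposition~\ref{prop:one} and subadditivity give
$\Fut(\bar f)\geq\delta'\|\bar f\|$. We conclude with \eqref{eq:raise} and
Lemma~\ref{lemma:comp}.
\end{proof}

\section{On the rationality of the critical degenerations}

A zero of $F$ or of $\Fut_p$ gives a test configuration only if it is rational.
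Irrational double roots are the source of the examples in \cite{ACGT,Liu}. We
now exclude them under the hypotheses of Theorem~\ref{theo:A}.

\subsection{Base curves of positive genus}

\begin{lemma}\label{lemma:chord}
Suppose that $g\geq1$ and $A>0$. Then $F>0$ on $(0,T)$. Let $\psi\leq d_p$ be
concave and PL, and let $\bar\psi$ be the affine function with the same values
at $0$ and $T$. If $\psi\neq\bar\psi$, then $\Fut_p(\psi)>\Fut_p(\bar\psi)$.
\end{lemma}

\begin{proof}
Here $\chi\leq0$, so $F''=\chi-Av<0$ and $F>0$. Put $e=\psi-\bar\psi\geq0$ and
$\bar\ell=(\bar\psi-c_p)_+$. Then
\[
\Fut_p(\psi)-\Fut_p(\bar\psi)=\int_I\Big((Av-\chi)e+\frac{\ell-\bar\ell}{w_p}-A\,\frac{\ell^2-\bar\ell^2}{2}\Big)dt .
\]
We have $0\leq\ell-\bar\ell\leq e$ and
$\frac12(\ell^2-\bar\ell^2)\leq v(\ell-\bar\ell)$. So the integrand is
nonnegative, and it is positive wherever $e>0$.
\end{proof}

\subsection{Rational zeros}

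\begin{prop}\label{prop:rat}
Suppose that $(X,L)$ is K-polystable, and that $g\geq1$ or $c_1(X)\cdot L\leq0$.
Then the Futaki invariant vanishes and $(X,L)$ is numerically stable.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:nec}, $A=\bar s$ is a rational constant, $F\geq0$ and
$\Fut_p\geq0$.

\emph{Step 1: condition (S1).} By Lemma~\ref{lemma:elem}, $F$ has no rational
zero in $(0,T)$. By \eqref{eq:F}, $F$ is a polynomial of degree at most $3$, with
rational coefficients, on each interval of a rational subdivision of $I$. An
irrational zero would be a multiple root of one of these polynomials, and so
would its Galois conjugates. That polynomial would vanish identically, and would
have rational zeros. This proves (S1), and finishes the proof if $A\leq0$.

From now on $g\geq1$ and $A>0$. Suppose that $\Fut_p(\psi)=0$ with
$\ell\not\equiv0$. By Lemma~\ref{lemma:chord}, $\psi$ is affine.

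\emph{Step 2: $\psi<d_p$.} Suppose that $\psi(0)=d_p(0)$, so that
$\ell(0)=v(0)>0$. Choose $a>0$ with $\ell>0$ on $[0,a]$, and put $e=(a-t)_+$.
The functions $\psi-\epsilon e$ are concave, and
\[
\frac d{d\epsilon}\Big|_{\epsilon=0^+}\Fut_p(\psi-\epsilon e)
=\int_I\Big(\chi-\frac1{w_p}-A(v-\ell)\Big)e\,dt<0 .
\]
This contradicts $\Fut_p\geq0$. The same argument applies at $T$. As $d_p$ is
concave, $\psi<d_p$ on $I$.

So $\psi$ is a local minimum of $\Fut_p$ among all affine functions. By
Lemma~\ref{lemma:elem}, we reach a contradiction if we find rational zeros of
$\Fut_p$ arbitrarily close to $\psi$. The graph of $\psi$ cuts $\Pi_p$ along a
chord, whose endpoints lie on two distinct edges of $\Pi_p$. If an endpoint is a
vertex, it is rational and we keep it fixed. We let the other endpoints move
along their edges.

\emph{Step 3: parallel edges.} The two edges are then the vertical sides of
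$\Pi_p$. By \eqref{eq:Fp}, $\Fut_p$ is a polynomial of degree at most $2$ in the
moving endpoints, with rational coefficients. Its critical points form an affine
subspace defined over $\QQ$, on which it is constant. The rational points of
this subspace give the required zeros.

\emph{Step 4: nonparallel edges.} The lines containing the two edges meet at a
rational point. This point lies below the chord, because $\Pi_p$ is unbounded
above. Choose rational affine coordinates $(x_1,x_2)$ in which these lines are
the axes and $\Pi_p$ lies in the positive quadrant. Then $\psi-y$ is a positive
multiple of $1-\xi_1x_1-\xi_2x_2$, with $\xi_1,\xi_2>0$.

The region of $\Pi_p$ below the chord is the triangle cut out of the quadrant,
minus a fixed rational polygonal region. Integrating over the triangle and its
sides, and subtracting the fixed part, we find that $\Fut_p$ is a positive
multiple of
\[
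\frac{r_1}{\xi_1}+\frac{r_2}{\xi_2}-\frac{r_3}{\xi_1\xi_2}+r_4+r_5\xi_1+r_6\xi_2,
\qquad r_i\in\QQ,\quad r_3>0 .
\]
It therefore has the sign of the polynomial
\[
H(\xi_1,\xi_2)=\xi_1\xi_2(r_4+r_5\xi_1+r_6\xi_2)+r_1\xi_2+r_2\xi_1-r_3 .
\]

If both endpoints are vertices, $\psi$ is rational. If exactly one is, one
coordinate is rational. The other is then a multiple root of a rational
polynomial of degree at most $2$. Either it is rational, or the polynomial
vanishes identically. In both cases we have rational zeros as required.

Otherwise $\xi=(\xi_1,\xi_2)$ is a local minimum of $H$ in the plane, with
$H(\xi)=0$. So $\xi$ is a singular point of the curve $H=0$, which has degree at
most $3$. If this curve is not reduced, its singular locus is a line defined
over $\QQ$. Rational points are dense on this line, and we are done.

If the curve is reduced, it has finitely many singular points. Suppose that
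$\xi$ is not rational. It then has a Galois conjugate $\xi'\neq\xi$, which is
also singular. By B\'ezout's theorem, the line $\Lambda$ through $\xi$ and
$\xi'$ is a component of the curve. The top degree part of $H$ is a product of
real linear forms, so the point at infinity of $\Lambda$ is real. As $\xi$ is
real, $\Lambda$ is a real line. It is a simple component, so $H$ changes sign in
every neighborhood of $\xi$. This is impossible at a local minimum. Hence $\xi$
is rational, and the proof is complete.
\end{proof}

\section{Parabolic ruled surfaces in arbitrary polarizations}

We finish with the surfaces of \cite{RS,Rol}. Start from
$\PP(\mathcal O\oplus N)\to\Sigma$, and mark points in distinct fibers on the two
fixed sections. At each point, perform either an ordinary blowup or the iterated
blowup of parabolic weight $\frac12$. The latter also blows up the node of the
resulting fiber. Up to adding an integer, the slopes of $c_p$ are $(0,1)$ in the
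first case and $(0,\frac12,1)$ in the second.

\begin{cor}\label{cor:par}
Let $X$ be such a surface, with $g\geq1$, and let $L$ be a polarization with
$c_1(X)\cdot L\geq0$. Then $c_1(L)$ contains a CSCK metric if and only if its
Futaki invariant vanishes.
\end{cor}

For ordinary blowups and $c_1(X)\cdot L=0$, this is the existence statement for
scalar-flat metrics of \cite{LeB,LS}.

\begin{proof}
Suppose that $A\geq0$ is constant. The function $F$ is concave and $F'(0)>0$, so
(S1) holds. This settles the case $A=0$.

If $A>0$, it suffices to test affine $\psi$, by Lemma~\ref{lemma:chord}. Since
$\chi\leq0$ and $v$ is concave, $AV\leq v(0)+v(T)\leq2V/T$. So $A\leq2/T$.

Let $q$ be the affine function which agrees with $\ell$ at $0$ and $T$. The
slope of $c_p$ varies by at most $1$, so $\ell\leq q+T/4$. It follows that
$\ell^2\leq q^2+T\ell/2$. Moreover
$\frac1T\int q^2\leq\frac12(\ell(0)^2+\ell(T)^2)$. Thus
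\[
\Fut_p(\psi)\geq\int_I\Big(\frac1{w_p}-\frac12\Big)\ell\,dt .
\]
If $\ell\not\equiv0$, then $\ell$ is positive somewhere on a piece where
$w_p=1$. So $\Fut_p(\psi)>0$, and Theorem~\ref{theo:A} applies.
\end{proof}

The next example shows that the sign condition in Corollary~\ref{cor:par} cannot
be dropped. It also shows that parabolic polystability does not govern all
polarizations, even those with vanishing Futaki invariant.

\begin{example}
Let $g=8$, and let the fixed sections have self-intersection $\pm4$. Mark eight
points of weight $\frac12$ on the positive section. Both sections have parabolic
slope zero, so the parabolic structure is polystable.

For rational $a,b>0$, take the $\QQ$-polarization with area $a$ on the two
sections, $1$ on the $(-2)$-curves and $b/2$ on the $(-1)$-curves. The data are
symmetric about the midpoint of $I=[0,b+2]$, with
\[
(v,\chi)=(a+4t,\,-14)\ \text{ on }[0,1],\qquad
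(v,\chi)=(a+4,\,-18)\ \text{ on }[1,b+1].
\]
So the Futaki invariant vanishes, $V=2(a+2)+(a+4)b$ and $A=(2a-28-18b)/V$.
Formula \eqref{eq:F} gives
\[
F(1)=\frac{(a-2)\big((a+8)b+a+\frac{14}3\big)}V,\qquad
F'(1)=\frac{(a-2)(a+10)\,b}V .
\]
For $a\leq2$, condition (S1) fails. For $a>2$ we have $3F(1)>F'(1)>0$, so the
cubic
\[
F(t)=at(1-t)^2+F(1)\,t^2(3-2t)-F'(1)\,t^2(1-t)
\]
is positive on $(0,1]$. On $[1,b+1]$ the function $F$ is a symmetric quadratic
with $F'(1)>0$, so it is positive there too.

By Theorem~\ref{theo:A} if $A\leq0$, and by Corollary~\ref{cor:par} otherwise,
this class contains a CSCK metric if and only if $a>2$. The boundary ray studied
in \cite{Rol} is approached as $a\to\infty$.
\end{example}

\end{document}
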